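\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\field}{{\mathsf k}}
\newcommand{\dd}{\mathbf d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Cone}{\mathsf{C}}

\title[Logarithmic components in positive characteristic]{The logarithmic components of the space of foliations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

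\begin{document}

\begin{abstract}
For every prime $p$ and every codimension $q\le n-2$, we determine which families of logarithmic foliations on $\mathbb P^n$ are irreducible components of the space of foliations in characteristic $p$. These components are all generically reduced, and we describe the space of foliations over $\Z$ at their general points. In codimension one this completes, and in one case corrects, a theorem of Mendson and Pereira.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Calvo-Andrade \cite{CA} proved that the logarithmic $1$-forms with poles of given degrees fill an irreducible component of the space of codimension one foliations on $\mathbb P^n_{\mathbb C}$, $n\ge 3$. Cukierman, Gargiulo Acea and Massri \cite{CGM} showed that these components are generically reduced.

In codimension $q\le n-2$, still over $\mathbb C$, the forms with $q+1$ polar hypersurfaces were treated by Cukierman, Pereira and Vainsencher \cite{CPV}. Cerveau and Lins Neto \cite{CLN} obtained stability for any larger number of polar hypersurfaces. Gargiulo Acea \cite{GA} proved stability and generic reducedness for $q=2$, under a balancing condition on the degrees.

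Mendson and Pereira \cite{MP} took up the question in characteristic $p>0$, for $q=1$. Let $d_1,\dots,d_r$ be the degrees of the poles. Their main theorem asserts that one gets an irreducible component when $r=2$ and $p\nmid d_1d_2(d_1+d_2)$, when $r\ge 2$ and $p$ divides every $d_i$, and when at least three of the $d_i$ are prime to $p$. In the last two cases the result is set-theoretic, and rests on the degeneracy divisor of the $p$-curvature studied in \cite{MP0}.

\subsection{Statement and discussion of the main results}
We give a necessary and sufficient condition, valid in every codimension. Throughout, $\field$ is an algebraically closed field of characteristic $p>0$ and $1\le q\le n-2$. (For $q=n-1$ the space of foliations is an open subset of a projective space.) Fix positive integers $\dd=(d_1,\dots,d_r)$ and set
\[
e=\sum_i d_i,\qquad s=\#\{i : p\nmid d_i\},\qquad
\ell=\begin{cases} r&\text{if } s=0,\\ r-1&\text{if } s>0.\end{cases}
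\]
Let $M$ be the set of linear combinations of $p,d_1,\dots,d_r$ with non-negative integer coefficients.

Given homogeneous polynomials $f_i\in\field[x_0,\dots,x_n]$ of degrees $d_i$ and vectors $\rho_1,\dots,\rho_r\in\field^q$, put
\begin{equation}\label{E:Phi}
(\eta_1,\dots,\eta_q)=\sum_{i=1}^r\rho_i\frac{df_i}{f_i},\qquad
\Phi(\rho,f)=f_1\cdots f_r\;\eta_1\wedge\dots\wedge\eta_q .
\end{equation}
Write $\Fol_\field$ for the scheme of foliations of codimension $q$ and degree $e-q-1$ on $\mathbb P^n_\field$. Let $\Log^q_\dd\subset\Fol_\field$ be the closure of the set of classes of the forms $\Phi(\rho,f)$ that satisfy $\sum d_i\rho_i=0$ and have zero set of codimension at least two. It is non-empty exactly when $s\neq 1$ and $\ell\ge q$, see Section \ref{SS:zeros}, and it is then irreducible.

\begin{THM}\label{THM:A}
Assume that $\Log^q_\dd$ is non-empty. It is an irreducible component of $\Fol_\field$ if and only if none of the following holds:
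\begin{enumerate}[label=(\alph*)]
\item\label{I:a} $s=2$ and $p$ divides $e$;
\item\label{I:b} $s>0$, $r=q+1$, and $d_i\in p+M$ for some $i$;
\item\label{I:c} $s=0$, $r=q$, and $d_i\neq p$ for some $i$.
\end{enumerate}
Whenever it is a component, the scheme $\Fol_\field$ is smooth at its general point.
\end{THM}

For $q=1$, Theorem \ref{THM:A} settles the case $r>2$, $s=2$, which is left out of \cite{MP}, and proves generic reducedness in all cases. It also shows that the first case of the main theorem of \cite{MP} needs one more hypothesis. If $d_1\le d_2$ and $p\nmid d_1d_2(d_1+d_2)$, then $\Log^1_{(d_1,d_2)}$ is a component exactly when $d_2$ is not of the form $ad_1+bp$ with $a,b\ge1$. For instance, $\Log^1_{(1,4)}$ is not a component in characteristic three, see Example \ref{Ex:counter}. Section \ref{SS:codim1} identifies a component containing $\Log^1_\dd$ in each exceptional case.

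The scheme $\Fol_\field$ is a fiber of a scheme $\Fol_\Z$ over the integers. Our second result says how far each logarithmic component extends in the arithmetic direction.

\begin{THM}\label{THM:B}
Assume that $\Log^q_\dd$ is an irreducible component of $\Fol_\field$, and let $p^\nu$ be the largest power of $p$ dividing all the $d_i$. Near a general point of $\Log^q_\dd$, the scheme $\Fol_\Z$ is smooth over $\Z$ if $\nu=0$, and is a smooth $\Z/p^\nu$-scheme if $\nu>0$.
\end{THM}

Thus, for $\nu>0$, the general member lifts to the Witt vectors of length $\nu$ but not to those of length $\nu+1$. In particular, the component does not come from characteristic zero.

As in \cite{CPV,CGM,GA}, we prove that the differential of a parametrization is surjective. As in \cite{MP}, positive characteristic is used to make the polar divisor persist, but the mechanism is different. A first order deformation gives a cocycle on each polar hypersurface. When $\ell>q$, we trivialize it by solving a homological equation of Poincar\'e--Dulac type. The solution is algebraic, and not merely formal, because the Frobenius morphism is finite. When $\ell=q$ the foliations are $p$-closed, and the answer is governed by de Rham cohomology along the leaves.

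\section{Basic definitions}

\subsection{Integrable forms}
Let $S=\field[x_0,\dots,x_n]$, with graded pieces $S_\delta$, and let $R$ be the radial vector field. Both $x_j$ and $dx_j$ have degree one, so a homogeneous form $\beta$ of degree $\delta$ satisfies Euler's relation $i_Rd\beta+di_R\beta=\delta\beta$.

Let $\Int$ be the affine $\Z$-scheme of homogeneous polynomial $q$-forms $\omega$ of degree $e$ such that
\begin{equation}\label{E:int}
i_\xi\omega\wedge\omega=0\quad\text{and}\quad i_\xi\omega\wedge d\omega=0
\end{equation}
for all constant $(q-1)$-vectors $\xi$. These are the Pl\"ucker and the integrability equations, see \cite{Med} and \cite[Section 2]{MP}. Let $\Cone\subset\Int$ be the locally closed subscheme where $i_R\omega=0$ and the zero set of $\omega$ has codimension at least two. By definition $\Fol_\Z$ is the projectivization of $\Cone$, so $\Cone\to\Fol_\Z$ is a $\mathbb G_m$-bundle.

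Let $P$ be the affine space over $\Z$ of pairs $(\rho,f)$, and let $P_0\subset P$ be defined by $\sum d_i\rho_i=0$. With $F=f_1\cdots f_r$, the form $\omega=\Phi(\rho,f)$ is polynomial and satisfies $F\,d\omega=dF\wedge\omega$. Hence \eqref{E:Phi} defines a morphism $\Phi:P\to\Int$.

\begin{lemma}\label{L:proj}
Near a point of $P(\field)$ where $\Phi\neq0$, the subscheme defined by $i_R\Phi=0$ is $P_0$.
\end{lemma}
\begin{proof}
Put $(y_1,\dots,y_q)=\sum d_i\rho_i$. Then $i_R\Phi=\sum_a\pm y_a\,F\bigwedge_{b\neq a}\eta_b$. The $q$ polynomial forms $F\bigwedge_{b\ne a}\eta_b$ are linearly independent at the given point. So the coefficients of $i_R\Phi$ locally generate the ideal $(y_1,\dots,y_q)$.
\end{proof}

\subsection{Zeros of logarithmic forms}\label{SS:zeros}
For $I\subset\{1,\dots,r\}$, let $X_I\subset\mathbb A^{n+1}_\field$ be the common zero set of the $f_i$, $i\in I$. Let $I(x)=\{i: f_i(x)=0\}$. We call $f$ \emph{transverse} if the $df_i(x)$, $i\in I(x)$, are linearly independent for every $x\neq0$. A general $f$ is transverse by Bertini's theorem. For transverse $f$ and $|I|\le n-1$, the cone $X_I$ is a complete intersection of dimension at least two, smooth away from the origin. It is therefore Cohen--Macaulay, normal and irreducible.

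Assume that $f$ is transverse and that the $\rho_i$ span $\field^q$. Let $D=\{F=0\}$ and $\omega=\Phi(\rho,f)$. Let $U$ be the set of points $x\ne0$ at which $\eta_1,\dots,\eta_q$ are independent in the fiber of the vector bundle $\Omega^1(\log D)$. Its complement $Z$ in $\mathbb A^{n+1}_\field$ is a closed cone. On $U$, the common kernel of the $\eta_a$ is an involutive subbundle $\T\subset T(-\log D)$. We write $U_I=U\cap X_I$.

\begin{lemma}\label{L:zeros}
The following hold, also for $q>n-2$.
\begin{enumerate}
\item If $(\rho_j)_{j\in J}$ is a basis of $\field^q$, then $Z\cap X_J=\{0\}$.
\item For $x\neq 0$, we have $\omega(x)\neq0$ if and only if $x\in U$ and the $\rho_i$, $i\in I(x)$, are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The residue of $(\eta_1,\dots,\eta_q)$ along $X_j$ is $\rho_j$, which gives (1).

Since $F\,\Omega^q(\log D)\subset\Omega^q$, the form $\omega$ vanishes on $Z\setminus\{0\}$. Near $x\in U$, complete the $\eta_a$ to a frame $\eta_1,\dots,\eta_{n+1}$ of $\Omega^1(\log D)$. Then $F\eta_1\wedge\dots\wedge\eta_{n+1}$ is a volume form, and $\omega$ is its contraction with a frame of $\T$. So $\omega(x)\neq0$ if and only if the fiber of $\T$ injects into the tangent space at $x$. The kernel of the map from the fiber of $T(-\log D)$ to that tangent space has basis $f_i\,\partial/\partial f_i$, $i\in I(x)$. As $(\eta_1,\dots,\eta_q)$ sends these vectors to the $\rho_i$, we get (2).
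\end{proof}

Let $J$ be as in (1) and $I\subset J$. Then $\dim (Z\cap X_I)\le q-|I|$, so $Z\cap X_I$ has codimension at least $n+1-q\ge3$ in $X_I$. As $X_I$ is affine and Cohen--Macaulay,
\begin{equation}\label{E:depth}
H^0(U_I,\OO)=S/(f_i : i\in I)\qquad\text{and}\qquad H^1(U_I,\OO)=0 .
\end{equation}
This applies in particular to $U_\emptyset=U$.

It follows that, for transverse $f$, the zeros of $\omega$ have codimension at least two when the $\rho_i$ are non-zero and span $\field^q$. These two conditions are also necessary, for any $f$: the form vanishes if the $\rho_i$ do not span, and it is divisible by $f_i$ if $\rho_i=0$. They can be met with $\sum d_i\rho_i=0$ exactly when $s\neq1$ and $\ell\ge q$. This is the criterion for non-emptiness stated in the Introduction.

We call $(\rho,f)$ \emph{admissible} if $f$ is transverse and the $\rho_i$ are non-zero, pairwise distinct, and span $\field^q$. In that case $\T$ is the kernel of contraction with $\omega$ on $U$, since these two reflexive sheaves agree where $\omega\ne0$.

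\begin{lemma}\label{L:Kupka}
If $(\rho,f)$ is admissible, then the complement of
\[
V=\{x\in U:\omega(x)\neq0\text{ or }d\omega(x)\neq0\}
\]
has codimension at least three in $\mathbb A^{n+1}_\field$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:zeros}, a codimension two component of the zero set of $\omega$ is some $X_{\{i,j\}}$ with $\rho_j=b\rho_i$, and $b\neq1$ by admissibility. Now $d\omega$ is the logarithmic $(q+1)$-form attached to $f$ and the vectors $\tilde\rho_l=(1,\rho_l)$. Since $\tilde\rho_j-b\tilde\rho_i=(1-b,0)$, these vectors span $\field^{q+1}$, and $\tilde\rho_i,\tilde\rho_j$ belong to a basis $(\tilde\rho_l)_{l\in J}$. Lemma \ref{L:zeros} shows that $d\omega\ne0$ at a general point of $X_J\subset X_{\{i,j\}}$. We conclude because $X_{\{i,j\}}$ is irreducible.
\end{proof}

\subsection{Two standard tools}
We use the de Rham--Saito lemma \cite{Saito} in the following form. If the zero set of $df_1\wedge\dots\wedge df_m$ has codimension at least three, then every polynomial $2$-form $\gamma$ with $\gamma\wedge df_1\wedge\dots\wedge df_m=0$ equals $\sum\gamma_j\wedge df_j$ for polynomial $1$-forms $\gamma_j$. We also need a smoothness criterion.

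\begin{lemma}\label{L:smooth}
Let $\varphi:Q'\to Q$ be a morphism of schemes of finite type over $\Z$ (or over $\field$). Let $y\in Q'(\field)$ be a point where $Q'$ is smooth over the base. If the tangent map of $Q'_\field\to Q_\field$ at $y$ is surjective, then $\varphi$ is smooth at $y$.
\end{lemma}
\begin{proof}
Extend scalars to the ring $W$ of Witt vectors of $\field$ (or put $W=\field$). Write $\widehat\OO_{Q,\varphi(y)}$ as a quotient of $W[[t_1,\dots,t_N]]$, where $N$ is the dimension of the tangent space of $Q_\field$. By hypothesis, the images of the $t_j$ in $\widehat\OO_{Q',y}$ are part of a system of formal coordinates over $W$. So the quotient map is injective, and $\widehat\OO_{Q',y}$ is a power series ring over $\widehat\OO_{Q,\varphi(y)}$.
\end{proof}

\section{First order deformations}

In this section $(\rho,f)$ is admissible, $\omega=\Phi(\rho,f)$, and $\alpha$ is a tangent vector of $\Int_\field$ at $\omega$. Thus $\omega_\eps=\omega+\eps\alpha$ satisfies \eqref{E:int} over $\field[\eps]/(\eps^2)$. We do not assume that $i_R\omega_\eps=0$.

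\subsection{Lifting tangent vector fields}
A \emph{correction} of a local section $v$ of $\T$ is a regular vector field $v'$ such that $i_{v+\eps v'}\omega_\eps=0$, that is, $i_{v'}\omega=-i_v\alpha$. It is unique modulo $\T$. The proof below adapts the usual argument for Kupka singularities, cf.\ \cite{Med}.

\begin{lemma}\label{L:lift}
Every germ of section of $\T$ at a point of $V$ has a correction. If $v',w'$ are corrections of $v,w$, then $[v,w']-[w,v']$ is a correction of $[v,w]$.
\end{lemma}
\begin{proof}
Where $\omega\neq0$, Pl\"ucker's equations say that $\omega_\eps$ is locally the product of $q$ members of a frame of $\Omega^1[\eps]$. Its kernel is then a subbundle lifting $\T$. The integrability equations say that this kernel is involutive, and give $d\omega_\eps=\theta\wedge\omega_\eps$ for a local $1$-form $\theta$. By density, the assertion on brackets holds everywhere, and $d\omega_\eps$ satisfies Pl\"ucker's equations everywhere.

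Now suppose $d\omega(x)\neq0$. Near $x$ there is a frame $\sigma_0,\dots,\sigma_n$ of $\Omega^1[\eps]$, with dual frame $u_0,\dots,u_n$, such that $d\omega_\eps=\sigma_0\wedge\dots\wedge\sigma_q$. By \eqref{E:int}, every $i_\xi\omega_\eps$ is a combination of $\sigma_0,\dots,\sigma_q$. Hence $\omega_\eps=i_ud\omega_\eps$ for some $u=\sum_{a\le q}h_au_a$. The vector fields $u,u_{q+1},\dots,u_n$ annihilate $\omega_\eps$. Their reductions modulo $\eps$ generate $\T$ at $x$, because the reductions of the $h_a$ are, up to sign, the coefficients of $\omega$, and so have no common factor.
\end{proof}

\subsection{The cocycles of a deformation}
For a local section $v$ of $\T$, put $\mu_i(v)=v(f_i)/f_i$ and
\[
\nabla^i_vg=v(g)-\mu_i(v)g .
\]
These operators act on $\OO_{U_i}$, and $[\nabla^i_v,\nabla^i_w]=\nabla^i_{[v,w]}$ because $df_i/f_i$ is closed. Define
\[
c_i(v)=v'(f_i)|_{X_i}.
\]
This does not depend on the correction $v'$, is $\OO$-linear in $v$, and is linear in $\alpha$. So $c_i$ is a section of $\T^*|_{V\cap X_i}$. By Lemma \ref{L:Kupka}, it extends to the smooth variety $U_i$. It is homogeneous of degree $d_i$ for the action of $\mathbb G_m$, since $\omega$ and $\alpha$ have the same degree. Lemma \ref{L:lift} gives
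\begin{equation}\label{E:cocycle}
c_i([v,w])=\nabla^i_vc_i(w)-\nabla^i_wc_i(v).
\end{equation}

\begin{prop}\label{P:criterion}
Suppose that for each $i$ there is $g_i\in S_{d_i}$ with $c_i=-\nabla^ig_i$ on $U_i$. Then $\omega_\eps=\Phi(\rho+\eps\rho',f+\eps g)$ for some $\rho'$.
\end{prop}
\begin{proof}
Write $\Phi(\rho,f+\eps g)=\omega+\eps\alpha_0$. Passing from $f$ to $f+\eps g$ adds $\eps\sum\rho_j\,d(g_j/f_j)$ to $(\eta_1,\dots,\eta_q)$. Hence a correction $v'$ of $v$ for $\alpha_0$ satisfies
\[
\sum_j\rho_j\,\frac{v'(f_j)+\nabla^j_vg_j}{f_j}=0 .
\]
Since $\rho_i\neq0$, the polar part along $X_i$ shows that the $i$-th cocycle of $\alpha_0$ is $-\nabla^ig_i$. Replacing $\alpha$ by $\alpha-\alpha_0$, we may assume that all the $c_i$ and $g_i$ vanish.

The corrections are now logarithmic vector fields. So $v\mapsto-\eta_a(v')$ is a section of $\T^*$ over $V$, hence over $U$, and it has degree zero. Consider the exact sequence
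\[
0\to\OO_U^{\oplus q}\to\Omega^1_U(\log D)\to\T^*\to0 .
\]
By \eqref{E:depth}, our section lifts to a logarithmic $1$-form $\beta_a$ on $U$, which we may take homogeneous of degree zero. Its residues extend to regular functions of degree zero on the normal cones $X_i$, so they are constants. A polynomial $1$-form of degree zero vanishes. Therefore $(\beta_1,\dots,\beta_q)=\sum\rho_i'\,df_i/f_i$ for some $\rho_i'\in\field^q$.

Write $\Phi(\rho+\eps\rho',f)=\omega+\eps\alpha_1$. By construction, each $v+\eps v'$ annihilates this form as well as $\omega_\eps$. So $\T$ annihilates $\alpha-\alpha_1$, and $\alpha-\alpha_1=h\omega$ for a rational function $h$ of degree zero. As $\omega$ has no zeros in codimension one, $h$ is constant. We absorb $h\omega$ by adding $h\eta_1$ to $\beta_1$.
\end{proof}

\section{Logarithmic components I}

This section treats the case $\ell>q$. We call $\rho$ \emph{non-resonant} if for every $i$ there is a basis $(\rho_j)_{j\in J}$ of $\field^q$, with $i\notin J$, such that
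\begin{equation}\label{E:nonres}
\rho_i=\sum_{j\in J}b_j\rho_j\qquad\text{and}\qquad 1\notin\sum_{j\in J}\mathbb F_p\,b_j .
\end{equation}
For $q=1$ and non-zero $\rho_i$, this means that some ratio $\rho_i/\rho_j$ lies outside $\mathbb F_p$.

\begin{lemma}\label{L:general}
Assume that $\ell>q$, that $s\neq1$, and that \ref{I:a} fails. Then a general point of $P_0(\field)$ is admissible and non-resonant.
\end{lemma}
\begin{proof}
A relation $\sum u_i\rho_i=0$ holds on all of $P_0(\field)$ only if $u$ is a multiple of $\dd$ in $\field^r$. For $\rho_i=0$ this forces $s=1$, and for $\rho_i=\rho_j$ it forces \ref{I:a}. This gives admissibility.

Given $i$, choose a set $J\not\ni i$ of $q$ indices. If $s>0$, then $s\ge2$ and $r\ge q+2$, so we can arrange that $p\nmid d_l$ for some $l\notin J\cup\{i\}$. The vectors indexed by $J\cup\{i\}$ are then unconstrained. Hence $(b_j)$ is a general point of $\field^q$, while \eqref{E:nonres} only excludes finitely many affine hyperplanes.
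\end{proof}

\begin{prop}\label{P:homological}
Let $(\rho,f)$ be admissible and non-resonant, and fix $i$.
\begin{enumerate}
\item A rational function $g$ on $X_i$ with $\nabla^ig=0$ is zero.
\item For every tangent vector $\alpha$ of $\Int_\field$ at $\omega$, there is $g_i\in S_{d_i}$ with $c_i=-\nabla^ig_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $J$ as in \eqref{E:nonres} and any point $x\neq0$ of $X_{J\cup\{i\}}$. By Lemma \ref{L:zeros}, $x\in U$. Complete the $f_j$, $j\in I(x)$, to a regular system of parameters at $x$ by functions $z_l$. The closed forms
\[
\eta_1,\dots,\eta_q,\qquad df_j/f_j\quad (j\in I(x)\setminus J),\qquad dz_l
\]
are a frame of $\Omega^1(\log D)$ at $x$. The dual frame therefore consists of commuting vector fields, and its last $n+1-q$ members are a frame of $\T$.

Let $v$ be the member dual to $df_i/f_i$. It kills the $z_l$, so it vanishes at $x$ as an ordinary vector field. Thus $\mu_i(v)=1$, and $\mu_j(v)(x)=0$ for all $j\notin J\cup\{i\}$. The equation $\sum_j\mu_j(v)\rho_j=0$ then gives $\mu_j(v)(x)=-b_j$ for $j\in J$.

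Let $A=\OO_{X_i,x}$, with maximal ideal $\mathfrak m$. We claim that $L=\nabla^i_v=v-1$ is bijective on $A$. It preserves the powers of $\mathfrak m$. On $\mathfrak m^N/\mathfrak m^{N+1}$, the monomials in the parameters form a basis of eigenvectors, with eigenvalues
\[
-1-\sum_{j\in J}m_jb_j ,
\]
where $m_j$ is the exponent of $f_j$. These are non-zero by \eqref{E:nonres}. So $L$ is bijective on every $A/\mathfrak m^N$, and is injective on $A$. Moreover, $L$ is linear over the local ring $A^p$, over which $A$ is finite. The ideal of $A$ generated by the maximal ideal of $A^p$ contains a power of $\mathfrak m$. By Nakayama's lemma, $L$ is surjective.

Every rational function on $X_i$ has the form $g/h^p$ with $g,h\in A$. Hence $L$ is injective on rational functions, which proves (1).

Put $g=-L^{-1}c_i(v)\in A$. A member $w$ of our frame of $\T$ commutes with $v$, so \eqref{E:cocycle} gives
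\[
L\,c_i(w)=\nabla^i_wc_i(v)=-L\,\nabla^i_wg .
\]
Thus $c_i=-\nabla^ig$. By (1), $g$ is the only rational solution of this equation. It is therefore homogeneous of degree $d_i$ and independent of $x$. In particular, $g$ is regular at every non-zero point of $X_{J\cup\{i\}}$.

A polar hypersurface of $g$ in $X_i$ would be a cone of dimension $n-1$. It would meet $X_J$ in dimension at least $n-1-q\ge1$, which is impossible. As $X_i$ is normal, $g$ is the restriction of an element of $S_{d_i}$.
\end{proof}

\begin{thm}\label{T:nonres}
The morphism $\Phi:P\to\Int$ is smooth at every admissible non-resonant point. If such a point lies in $P_0$, then $\Phi:P_0\dashrightarrow\Cone$ is smooth there, and the corresponding foliation is a smooth point of $\Fol_\field$.
\end{thm}
\begin{proof}
The tangent map is surjective by Propositions \ref{P:criterion} and \ref{P:homological}, so Lemma \ref{L:smooth} applies. The second assertion follows by base change, using Lemma \ref{L:proj}. The last one holds because $(P_0)_\field$ is an affine space.
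\end{proof}

\section{Logarithmic components II}

We turn to the case $\ell=q$. Either $s>0$ and $r=q+1$, or $s=0$ and $r=q$.

\subsection{The case $r=q+1$}\label{SS:rational}
Let $s\ge2$, let $f$ be transverse, and let the $\rho_i$ span $\field^q$ with $\sum d_i\rho_i=0$. Up to scalars this is the only relation among the $\rho_i$. By Cramer's rule, $\omega$ is a constant multiple of
\[
i_R\Theta,\qquad\text{where }\Theta=df_1\wedge\dots\wedge df_r .
\]

For the rest of this subsection assume that no $d_i$ is divisible by $p$. Then any $q$ of the $\rho_i$ form a basis, so \eqref{E:depth} holds whenever $|I|\le q$. The forms $\eta_a$ annihilate $R$ and $df_1/f_1$ does not, so the $df_j/f_j$ are independent at every point of $U$. Lemma \ref{L:zeros}, applied to the standard basis of $\field^r$, shows that $\Theta$ has no zeros on $U$.

Let $\G\subset T_U$ be the subbundle annihilated by $df_1,\dots,df_r$. A logarithmic vector field $v$ lies in $\T$ exactly when $(\mu_j(v))_j$ is a multiple of $\dd$. Hence $\T=\G\oplus\OO R$.

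We call a section $c$ of $\G^*|_{U_I}$ \emph{closed} if $c([v,w])=v(c(w))-w(c(v))$ for all local sections $v,w$ of $\G$. The next lemma is a graded, characteristic $p$ version of the relative Poincar\'e lemma for isolated complete intersection singularities, cf.\ \cite{Greuel}.

\begin{lemma}\label{L:Poincare}
Let $I\subset\{1,\dots,r\}$ and let $\delta\notin p+M$ be an integer, with $\delta>0$ if $|I|=r$. Every closed homogeneous section $c$ of $\G^*|_{U_I}$ of degree $\delta$ is the restriction of $dg$ for some $g\in S_\delta$.
\end{lemma}
\begin{proof}
Suppose first that $|I|=r$. Then $U_I=X_I\setminus\{0\}$, and $\G|_{U_I}$ is its tangent bundle. As $\delta$ is positive and not in $p+M$, it is prime to $p$. Euler's relation gives $c=d(c(R))/\delta$. The function $c(R)$ comes from $S_\delta$, because $X_I$ is normal of dimension $n-q\ge2$.

Now let $|I|\le q$. By \eqref{E:depth} and the exact sequence
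\[
0\to\OO_{U_I}^{\oplus r}\to\Omega^1_U|_{U_I}\to\G^*|_{U_I}\to0,
\]
every section of $\G^*|_{U_I}$ comes from a polynomial $1$-form. So $c=0$ if $\delta\le0$.

For $\delta>0$ we use induction on $\delta$ and, for fixed $\delta$, descending induction on $|I|$. Pick $j\notin I$. On $U_{I\cup\{j\}}$ we have $c=dg$ for some $g\in S_\delta$. Hence $c-dg=f_jc'$ on $U_I$, with $c'$ of degree $\delta-d_j\notin p+M$. Since $\G$ kills $f_j$, the section $c'$ is closed. So $c'=dg'$, and $c=d(g+f_jg')$.
\end{proof}

\begin{prop}\label{P:rational}
Assume that $s>0$, $r=q+1$, and that \ref{I:a} and \ref{I:b} fail. Then $\Phi:P_0\dashrightarrow\Cone$ is smooth at every point of $P_0(\field)$ where $f$ is transverse and the $\rho_i$ span $\field^q$.
\end{prop}
\begin{proof}
Since \ref{I:b} fails, no $d_i$ is divisible by $p$. In particular $P_0$ is smooth over $\Z$ at the given point. Since \ref{I:a} fails, the point is admissible.

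Let $\alpha$ be a tangent vector of $\Cone_\field$ at $\omega$. As $\mu_i$ vanishes on $\G$, equation \eqref{E:cocycle} says that the restriction of $c_i$ to $\G$ is closed. Its degree $d_i$ is not in $p+M$. By Lemma \ref{L:Poincare}, there is $g_i\in S_{d_i}$ such that $c_i=-\nabla^ig_i$ on $\G$. Both sides vanish on $R$, because $i_R\alpha=0$ and $g_i$ has degree $d_i$. So the equality holds on $\T$.

By Proposition \ref{P:criterion}, $\alpha$ is the image of a tangent vector of $P_\field$, and by Lemma \ref{L:proj} this vector is tangent to $(P_0)_\field$. We conclude by Lemma \ref{L:smooth}.
\end{proof}

\subsection{The case $r=q$}
Here $s=0$, and the forms $\Phi(\rho,f)$ are the constant multiples of $df_1\wedge\dots\wedge df_q$. When all the $d_a$ equal $p$, we use a different parametrization. Let $P'$ be the affine space over $\Z$ of pairs $(f,t)$, where $t=(t_{aj})$ is a $q\times(n+1)$ matrix, and put
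\[
\Psi(f,t)=\theta_1\wedge\dots\wedge\theta_q,\qquad\theta_a=df_a+\sum_{j=0}^nt_{aj}x_j^{p-1}dx_j .
\]
The $\theta_a$ are closed, so $\Psi$ maps $P'$ to $\Int$.

\begin{prop}\label{P:exact}
Let $r=q$, let $d_1=\dots=d_q=p$, and let $f$ be transverse. Then $\Psi$ is smooth at $(f,0)$. Near this point, the ideal of $\Psi^{-1}(\Cone)$ is generated by $p$ and the $t_{aj}$.
\end{prop}
\begin{proof}
Take for $\rho$ the standard basis, so that $(\rho,f)$ is admissible and $\omega=df_1\wedge\dots\wedge df_q$. By Lemma \ref{L:zeros}, $\omega$ has no zeros on $U$. So $\T^*$ is the quotient of $\Omega^1_U$ by the trivial subbundle spanned by the $df_a$.

Let $\alpha$ be tangent to $\Int_\field$ at $\omega$. By \eqref{E:depth}, the section $v\mapsto-v'(f_a)$ of $\T^*$ comes from a polynomial $1$-form $\beta_a$ of degree $p$. As at the end of the proof of Proposition \ref{P:criterion}, after adding a constant multiple of $df_1$ to $\beta_1$ we have $\omega_\eps=\bigwedge_a(df_a+\eps\beta_a)$. Integrability gives $d\beta_a\wedge\omega=0$. By the de Rham--Saito lemma, $d\beta_a=\sum_b\gamma_b\wedge df_b$ with $\gamma_b$ of degree zero. Hence $d\beta_a=0$.

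By the Cartier isomorphism \cite[Theorem 1.3.4]{BK}, a closed $1$-form of degree $p$ is the sum of an exact form and a linear combination of the $x_j^{p-1}dx_j$. So the tangent map of $\Psi$ is surjective, and $\Psi$ is smooth by Lemma \ref{L:smooth}.

Put $y_a=i_R\theta_a=pf_a+\sum_jt_{aj}x_j^p$, so that $i_R\Psi=\sum_a\pm y_a\bigwedge_{b\neq a}\theta_b$. At our point the forms $\bigwedge_{b\ne a}\theta_b$ are independent over $S$. Hence the coefficients of $i_R\Psi$ and those of the $y_a$ locally generate the same ideal. Since $df_a\neq0$, some monomial other than the $x_j^p$ has a unit coefficient in $f_a$. The ideal is therefore $(p,t_{aj})$.
\end{proof}

\section{The exceptional cases}

We assume that $\Log^q_\dd$ is non-empty, and enlarge it in each of the three cases of Theorem \ref{THM:A}.

\subsection{Merging two poles}

\begin{prop}\label{P:a}
In case \ref{I:a}, let $d_1,d_2$ be the degrees prime to $p$. Then $\Log^q_\dd\subsetneq\Log^q_{\dd'}$, where $\dd'=(d_1+d_2,d_3,\dots,d_r)$.
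\end{prop}
\begin{proof}
The equation $\sum d_i\rho_i=0$ reads $\rho_1=\rho_2$. Replacing $f_1,f_2$ by their product gives the inclusion.

All the forms $\Phi(\rho,f)$ with $\rho_1=\rho_2$ vanish on $\{f_1=f_2=0\}$. By semicontinuity, every member of $\Log^q_\dd$ has zeros in codimension two. If $q\ge2$ or $r=2$, Lemma \ref{L:zeros} shows that a general member of $\Log^q_{\dd'}$ has none.

Now let $q=1$ and $r\ge3$. Every member $\omega$ of $\Log^1_\dd$ satisfies $G\,d\omega=dG\wedge\omega$ for some product $G$ of $r$ non-zero polynomials of degrees $d_1,\dots,d_r$, since this is a closed condition. Suppose this holds for a general member $\omega=\Phi(\rho',f')$ of $\Log^1_{\dd'}$, which is admissible and non-resonant by Lemma \ref{L:general}. With $F'=\prod f'_i$, we get $d(G/F')\wedge\omega=0$. Hence $f_i'G/F'$ restricts to a rational function on $\{f'_i=0\}$ killed by $\nabla^i$. By Proposition \ref{P:homological}, $f_i'$ divides $G$ for every $i$. So $G$ is proportional to $F'$, which has only $r-1$ irreducible factors. This is a contradiction.
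\end{proof}

\subsection{Deformations that are not $p$-closed}
A foliation defined by $\omega$ is \emph{$p$-closed} if $i_{v^p}\omega=0$ for every rational vector field $v$ with $i_v\omega=0$. The expression $i_{v^p}\omega$ is $p$-linear in such $v$, see \cite[Section 4.1]{MP}. So it suffices to test the generators $v_K$ defined by $i_{v_K}(dx_0\wedge\dots\wedge dx_n)=\omega\wedge dx_K$, where $|K|=n-q$. The resulting equations are polynomial in $\omega$. Thus the $p$-closed foliations form a closed subset of $\Fol_\field$.

\begin{prop}\label{P:b}
In case \ref{I:b}, $\Log^q_\dd$ is not an irreducible component.
\end{prop}
\begin{proof}
The kernel of $i_R\Theta$ is generically spanned by $R$ and the vector fields killing all the $f_j$. Since $R^p=R$, all members of $\Log^q_\dd$ are $p$-closed.

Write $d_i=pm+\sum_{j\neq i}m_jd_j$ with $m\ge1$ and $m_j\ge0$. Take $f$ general, and number the coordinates so that $dx_0\wedge\Theta\neq0$. Put
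\[
h=\prod_{j\neq i}f_j^{m_j},\qquad\Xi=\bigwedge_{j\neq i}df_j,\qquad
\Theta_t=(df_i+t\,h\,x_0^{pm-1}dx_0)\wedge\Xi .
\]
The form $\Theta_t$ is decomposable, closed, and homogeneous of degree $e$. So $\omega_t=i_R\Theta_t$ is generically decomposable and $d\omega_t=e\Theta_t$. It follows that $\omega_t$ satisfies \eqref{E:int}, and defines a point of $\Fol_\field$ for $t$ in a neighborhood of $0$.

Let $v$ be a rational vector field with $v(x_0)=1$, $v(f_j)=0$ for $j\neq i$, and $v(f_i)=-thx_0^{pm-1}$. Then $i_v\omega_t=0$. The derivation $v^p$ kills $x_0$ and the $f_j$ with $j\ne i$, while
\[
v^p(f_i)=-th\,v^{p-1}(x_0^{pm-1})=thx_0^{p(m-1)} .
\]
Hence $i_{v^p}\omega_t=-thx_0^{p(m-1)}\,i_R\Xi$. We have $i_R\Xi\neq0$ because $s\ge2$. So $\omega_t$ is not $p$-closed for $t\neq0$. A general point of $\Log^q_\dd$ therefore lies on an irreducible curve of $\Fol_\field$ that is not contained in $\Log^q_\dd$.
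\end{proof}

\begin{ex}\label{Ex:counter}
Let $p$ be odd, $q=1$ and $\dd=(1,p+1)$, so that $p\nmid d_1d_2(d_1+d_2)$. In the affine chart $f_1=1$, a general member of $\Log^1_\dd$ is given by $dg$, with $g$ a polynomial of degree $p+1$. The deformation above is
\[
dg+t\,x^{p-1}dx ,
\]
where $x$ is an affine coordinate. This contradicts \cite[Proposition 4.6]{MP}, and with it the first case of the main theorem there. The step of that proof which fails is the claim that, for $d_1<d_2$, a certain $1$-form of degree $d_2$ can be written as $da+c\,df_1$. The form $f_1x^{p-1}dx$ cannot. The applications made in \cite{MP} have $d_2<p$ or $d_1=d_2$, and are not affected.
\end{ex}

\subsection{Closed forms that are not exact}

\begin{prop}\label{P:c}
In case \ref{I:c}, $\Log^q_\dd$ is not an irreducible component.
\end{prop}
\begin{proof}
Say $d_q\ge2p$. Take $f$ general and $\omega=df_1\wedge\dots\wedge df_q$. Number the coordinates so that $y=x_1/x_0$ satisfies $dy\wedge\omega\neq0$. The form $\theta=x_0^{d_q}y^{p-1}dy$ is polynomial, closed, and annihilated by $R$. So
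\[
\omega_t=df_1\wedge\dots\wedge df_{q-1}\wedge(df_q+t\theta)
\]
defines a point of $\Fol_\field$ for $t$ near $0$.

Suppose that $\Log^q_\dd$ is a component. As $\omega$ is general, this curve lies in $\Log^q_\dd$. For the same reason, the rank of the linear map $g\mapsto dg\wedge\omega_t$ on $S_{d_q}$ is maximal at $t=0$. The kernels thus form a vector bundle near $t=0$, and $f_q$ extends to a local section $f_q+tg+\cdots$ of it. The first order term of its equation is
\[
(dg-\theta)\wedge\omega=0 .
\]
Complete $f_1,\dots,f_q,y$ to a separating transcendence basis of $\field(x_0,\dots,x_n)$, and let $v=\partial/\partial y$, so that $v^p=0$. Contracting with $v$ gives $v(g)=x_0^{d_q}y^{p-1}$. Applying $v^{p-1}$, we obtain $0=-x_0^{d_q}$, a contradiction.
\end{proof}

\subsection{The larger components in codimension one}\label{SS:codim1}
Let $q=1$. In case \ref{I:a} with $r\ge3$, the set $\Log^1_{\dd'}$ of Proposition \ref{P:a} is a component, by Lemma \ref{L:general} and Theorem \ref{T:nonres}. In case \ref{I:a} with $r=2$, and in case \ref{I:c}, $\Log^1_\dd$ lies in the component of closed forms found in \cite[Proposition 3.2]{MP}. The remaining case is covered by the next result. Its proof is the tangent space computation of \cite{CPV,MP}, stopped before the step discussed in Example \ref{Ex:counter}.

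Let $d_1\le d_2$. Over a dense open set of polynomials $f\in S_{d_1}$, the pairs $(f,\beta)$, where $\beta$ is a $1$-form of degree $d_2$ with $df\wedge d\beta=0$, form a vector bundle $E$. As $df\wedge\beta$ is closed and decomposable, the formula $\psi(f,\beta)=i_R(df\wedge\beta)$ gives an integrable form.

\begin{prop}\label{P:pencil}
Suppose that $p\nmid d_1d_2(d_1+d_2)$. The closure of the image of $E\dashrightarrow\Fol_\field$ is the only irreducible component containing $\Log^1_{(d_1,d_2)}$, and it is generically reduced.
\end{prop}
\begin{proof}
The hypothesis forces $p$ to be odd. Take $f_1,f_2$ general, and let $\alpha$ be tangent to $\Cone_\field$ at $\omega=i_R\Theta=\psi(f_1,df_2)$. Differentiating $\omega\wedge d\alpha+\alpha\wedge d\omega=0$ gives $2e\,\Theta\wedge d\alpha=0$. By Section \ref{SS:rational}, the zeros of $\Theta$ have codimension at least three. The de Rham--Saito lemma gives
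\[
d\alpha=\beta_1\wedge df_2+df_1\wedge\beta_2,\qquad\deg\beta_i=d_i .
\]
Differentiating and multiplying by $df_1$ or $df_2$, we get $d\beta_i\wedge\Theta=0$. The same lemma and a comparison of degrees yield $d\beta_1=0$ and $df_1\wedge d\beta_2=0$. By Euler's relation, $\beta_1=dg$ for some $g\in S_{d_1}$, and
\[
e\alpha=i_R(dg\wedge df_2)+i_R(df_1\wedge\beta_2).
\]
Both $(g,0)$ and $(0,\beta_2)$ are tangent to $E$ at $(f_1,df_2)$. So $\psi:E\dashrightarrow\Cone_\field$ is smooth there by Lemma \ref{L:smooth}, and the result follows.
\end{proof}

\section{Synthesis}

\begin{proof}[Proof of Theorems \ref{THM:A} and \ref{THM:B}]
By Propositions \ref{P:a}, \ref{P:b} and \ref{P:c}, $\Log^q_\dd$ is not a component in cases \ref{I:a}, \ref{I:b} and \ref{I:c}. Assume that none of them holds. We exhibit a smooth morphism $Q\to\Cone$, where $Q_\field$ is open in an affine space and has dense image in the cone over $\Log^q_\dd$.

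If $\ell>q$, let $Q$ be a small neighborhood of a general $\field$-point in $P_0$, and apply Lemma \ref{L:general} and Theorem \ref{T:nonres}. The equations of $P_0$ in $P$ are
\[
p^\nu\sum_i(d_i/p^\nu)\rho_i=0 ,
\]
and some $d_i/p^\nu$ is prime to $p$. So $Q$ is smooth over $\Z$ when $\nu=0$. When $\nu>0$, the vector $\sum(d_i/p^\nu)\rho_i$ is non-zero at a general $\field$-point. Then $Q$ is cut out by $p^\nu$, and is smooth over $\Z/p^\nu$.

If $\ell=q$ and $s>0$, make the same choice and apply Proposition \ref{P:rational}. Here $\nu=0$ and $Q$ is smooth over $\Z$.

If $\ell=q$ and $s=0$, let $Q$ be a small neighborhood of $(f,0)$ in $\Psi^{-1}(\Cone)$, and apply Proposition \ref{P:exact}. Here $\nu=1$ and $Q$ is smooth over $\Z/p$.

Smooth morphisms are open, so $\Log^q_\dd$ contains a non-empty open subset of $\Fol_\field$. It is therefore an irreducible component. The vanishing of $p^\nu$ (for $\nu>0$) and smoothness over the base descend along the smooth surjection from $Q$ to its image in $\Fol_\Z$. This proves both theorems.
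\end{proof}

As in \cite{MP}, one can return to characteristic zero. This recovers the stability and reducedness statements on $\mathbb P^n_{\mathbb C}$ recalled in the Introduction, with no condition on the degrees.

\begin{cor}
For $r\ge q+1$ and any $\dd$, the logarithmic foliations of type $\dd$ form a generically reduced irreducible component of $\Fol_{\mathbb C}$.
\end{cor}
\begin{proof}
Choose a prime $p>e$. Then $s=r$, and none of \ref{I:a}, \ref{I:b}, \ref{I:c} holds. Over $\Z_{(p)}$, the scheme $P_0$ is an affine space. The open set where $P_0\dashrightarrow\Cone$ is smooth is non-empty by the proof above, so it meets the generic fiber.
\end{proof}

\end{document}
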